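\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\Kt}{\widetilde{\mathscr K}}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[$R$-boundedness of stochastic convolutions]
{A short proof of the $R$-boundedness of stochastic convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Neerven, Veraar and Weis established the $R$-boundedness of the stochastic
convolution operators whose squared kernels are dominated by the maximal
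function, on every Banach lattice $X$ with type $2$ such that $(X^2)^*$ has the
Hardy--Littlewood property. We derive this theorem, in full generality, from a
scalar weighted It\^o inequality which follows from H\"older's inequality.
Neither decoupling nor the UMD property is used. We also shorten the proof of
the accompanying characterisation by $\ell^1$-boundedness, and show by an
example that its extension from deterministic to adapted integrands fails in
general spaces with martingale type $2$.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic maximal $L^p$-regularity is the basic linear estimate behind fixed
point arguments for parabolic stochastic PDEs. For operators with a bounded
$H^\infty$-calculus it was reduced in \cite{NVW12} to the $R$-boundedness of
families of stochastic convolutions
\begin{equation}\label{eq:S}
S_k^HG(t)=\int_0^t k(t-s)G(s)\,dW_H(s),\qquad t\ge0,
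\end{equation}
with scalar kernels $k$, acting on adapted processes $G$. This
$R$-boundedness was proved there for the spaces $L^q$, $2\le q<\infty$. The
main result of van Neerven, Veraar and Weis on these operators
\cite[Theorem 7.2]{NVW15} extends it to all Banach lattices $X$ with type $2$
for which the dual of the $2$-concavification $X^2$ has the Hardy--Littlewood
property. For UMD spaces with type $2$, the $R$-boundedness condition is now
known to be independent of $p\in(2,\infty)$ and necessary for the stochastic
maximal regularity of the Laplacian \cite{LNVW,LV}. The recent preprint
\cite{New}, of which we have seen only excerpts, characterises it by maximal
estimates on finite-dimensional lattices.

Our purpose is to give a short proof of \cite[Theorem 7.2]{NVW15}, which is
Theorem \ref{thm:main} below. The proofs known to us first replace the
stochastic integral by a square function. In \cite{NVW15} this is done through
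auxiliary operators into spaces of radonifying operators, the $\g$-Fubini
isomorphism and Pisier's property $(\alpha)$. For adapted integrands one also
needs a vector-valued Burkholder inequality \cite{NVW07}, and to have this
available one first shows that $X$ is a UMD space (see Remark \ref{rem:UMD}).

We dispense with all these steps by dualising first. What remains is to
estimate a \emph{scalar} stochastic integral against a random weight $w$, and
conditional H\"older inequalities give, for $a>1$,
\[
\E\Big[w\Big|\int_0^\infty g\,dW_H\Big|^2\Big]
\le\frac{a+1}{a-1}\int_0^\infty\E\big[\|g(s)\|^2\,\E(w^a|\F_s)^{1/a}\big]\,ds .
\]
No martingale maximal function appears on the right, and the conditional
expectation commutes with integration against the kernel. The exponent $a$ is
absorbed by the self-improvement of the Hardy--Littlewood inequality. The whole
argument consists of Lemmas \ref{lem:sq}, \ref{lem:self} and \ref{lem:ito} and
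the half page following Theorem \ref{thm:main}. Apart from textbook facts on
Banach lattices, it uses scalar analysis only.

Dualising against the maximal function is the idea of \cite{NVW12,NVW15}. The
self-improvement is well known \cite{LP,LN,RdF}; we include its short proof.
The use of scalar weighted inequalities to obtain lattice-valued ones goes back
to Fefferman and Stein \cite{FS} and Rubio de Francia \cite{RdF}. The closest
relatives of the above inequality that we know are the weighted $L^1$-estimates
of Os\c{e}kowski \cite{Ose} and Zorin-Kranich \cite{ZK}. These involve the
martingale maximal function of $w$ and are proved with Bellman functions.

The companion result \cite[Theorem 7.1]{NVW15} concerns arbitrary sets of
kernels. It lists equivalent forms of $R$-boundedness on deterministic
integrands, including the $\ell^1$-boundedness of the convolutions with $k^2$.
It further asserts that, in spaces with martingale type $2$, these imply
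$R$-boundedness on adapted integrands. In Theorem \ref{thm:equiv} we prove the
deterministic equivalences in full, and the further assertion for $p=2$ and for
UMD spaces, which include all lattices of Theorem \ref{thm:main}. Some
restriction is necessary: the proof in \cite{NVW15} freezes $\omega$ inside the
stochastic integral, and in Section \ref{sec:counter} we show that for every
$p>2$ the assertion is false as stated. Our example is a subspace of a lattice.
We neither prove nor disprove that assertion for non-UMD lattices with type $2$
and $p>2$.

\section{Preliminaries}

All vector spaces are real, and functions on $\R_+$ are extended by zero.

\subsection{$R$-boundedness and stochastic convolutions}
(See \cite{HNVW,NVW07}).
Fix $p\in[2,\infty)$ and a Rademacher sequence $(r_n)$. A family of operators
is \emph{$R$-bounded} if
\[
\E_r\Big\|\sum_n r_nT_nx_n\Big\|^p\le C^p\,\E_r\Big\|\sum_n r_nx_n\Big\|^p
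\]
for all finite choices of operators $T_n$ in the family and vectors $x_n$. The
least such $C$ is its \emph{$R$-bound}. By the Kahane--Khintchine inequality,
the choice of exponent affects only the value of $C$.

Let $H$ be a Hilbert space and $X$ a Banach space. For $U=\sum_ih_i\otimes x_i$
with orthonormal $h_i\in H$, put $\|U\|_{\g(H,X)}^2=\E\|\sum_i\g_ix_i\|^2$,
where $(\g_i)$ is a Gaussian sequence. The completion of $H\otimes X$ in this
norm is $\g(H,X)$.

Let $W_H$ be an $H$-cylindrical Brownian motion with respect to a filtration
$(\F_s)$ on $\Om$, and write $\E_s=\E(\cdot|\F_s)$. For $k\in L^2(\R_+)$,
formula \eqref{eq:S} defines $S_k^H$ on the adapted finite rank step processes.
The closure of these in $L^p(\R_+\times\Om;\g(H,X))$ is denoted by
$L^p_\F(\R_+\times\Om;\g(H,X))$. For $H=\R$ we write $S_k$ and $W$.

\subsection{Banach lattices}\label{sub:lat}
(See \cite[Sections 1.a, 1.d, 1.f]{LT}).
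A Banach lattice $X$ with type $2$ is $2$-convex and $q$-concave for some
$q<\infty$. We take $q>p$ and renorm $X$ so that both constants are $1$. The
$2$-concavification $X^2$ is then a Banach lattice, and $F=(X^2)^*$ is
$a$-convex with constant $1$ for $1\le a\le(q/2)'$.

Since $X$ is order complete, Freudenthal's spectral theorem shows that any
finitely many vectors can be approximated from a single finite-dimensional
sublattice. It therefore suffices to prove our estimates for step processes
with values in such a sublattice, with constants independent of the sublattice.
Thus we may work in $X=\R^m$ with a lattice norm. Then
$\|z\|_{X^2}=\||z|^{1/2}\|_X^2$, and all operations on vectors are performed
coordinatewise. An element $U$ of $H\otimes\R^m$ is an $m$-tuple of vectors in
$H$, and $|U|\in\R^m$ denotes the tuple of their norms.

We recall the Khintchine--Maurey inequality in the form we need.

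\begin{lemma}\label{lem:sq}
For $U_1,\dots,U_N\in H\otimes X$,
\[
\Big(\E_r\Big\|\sum_nr_nU_n\Big\|_{\g(H,X)}^p\Big)^{1/p}
\eqsim_q\Big\|\Big(\sum_n|U_n|^2\Big)^{1/2}\Big\|_X .
\]
\end{lemma}

\begin{proof}
Write $U_n=\sum_ih_i\otimes x_{ni}$ and $\xi=\sum_{n,i}r_n\g_ix_{ni}$. The
left-hand side lies between the $L^2$-norm and the $L^q$-norm of $\|\xi\|$. By
convexity and concavity it lies between $\|(\E|\xi|^2)^{1/2}\|$ and
$\|(\E|\xi|^q)^{1/q}\|$. Now apply Khintchine's inequality in each coordinate.
\end{proof}

\section{The maximal function}\label{sec:max}

For a function $w$ on $\R$ with values in a Banach lattice $F$, let
\[
Mw(s)=\sup_{r>0}\frac1{2r}\int_{s-r}^{s+r}|w(t)|\,dt .
\]
If $F$ has the \emph{Hardy--Littlewood property} \cite{GMT}, then for each
$u\in(1,\infty)$ the operators obtained by restricting this supremum to finite
sets of radii have a common bound $B\ge1$ on $L^u(\R;F)$. This is all we use of
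the property.

The bound is compatible with the reduction in Subsection \ref{sub:lat}. Indeed,
let $F=(X^2)^*$ and let $X_0\subseteq X$ be a finite-dimensional sublattice.
Positive functionals on $X_0^2$ have positive extensions to $X^2$ of the same
norm, and restriction is a positive contraction. Lifting positive simple
functions value by value, and then using monotone convergence, we see that $M$
is bounded by $B$ on $L^u(\R;(X_0^2)^*)$.

As in \cite{NVW15}, let $\Kt$ be the set of $\kappa\in L^1(\R)$ such that
$|\kappa*f|\le Mf$ a.e.\ for all simple $f:\R\to\R$. Testing with
$f=\one_{(-n,n)}$, and using that $M$ commutes with reflection, we obtain for
$0\le\kappa\in\Kt$ and simple $f\ge0$ that
\begin{equation}\label{eq:kernel}
\int\kappa\le1,\qquad
\int\kappa(t-s)f(t)\,dt\le Mf(s)\quad\text{for a.e. }s.
\end{equation}

The next lemma combines Rubio de Francia's iteration with the reverse H\"older
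inequality \cite{CF}.

\begin{lemma}\label{lem:self}
Let $F$ be $\R^m$ with a lattice norm, and let $M$ be bounded by $B\ge1$ on
$L^u(\R;F)$. There is $a_B>1$, depending only on $B$, such that
\[
\|(M(w^a))^{1/a}\|_{L^u(\R;F)}\le16B\,\|w\|_{L^u(\R;F)},
\qquad w\ge0,\quad 1<a\le a_B .
\]
\end{lemma}

\begin{proof}
Let $\overline M\le2M$ be the uncentred maximal operator. Put $D=4B$ and
$v=\sum_{j\ge0}D^{-j}\overline M^jw$. Then $w\le v$, $\|v\|\le2\|w\|$ and
$\overline Mv\le Dv$. Let $\phi$ be the minimum of a coordinate of $v$ and a
positive constant, so that $\overline M\phi\le D\phi$ as well.

Let $\lambda_0$ be the mean of $\phi$ over an interval $I$. For
$\lambda>\lambda_0$, consider the maximal dyadic subintervals of $I$ on which
the mean of $\phi$ exceeds $\lambda$. These means are at most $2\lambda$, the
intervals cover $I\cap\{\phi>\lambda\}$ up to a null set, and $D\phi>\lambda$
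on them. Hence
$\int_{I\cap\{\phi>\lambda\}}\phi\le2\lambda|I\cap\{D\phi>\lambda\}|$, and
\[
\int_I\phi^a
=(a-1)\int_0^\infty\lambda^{a-2}\Big(\int_{I\cap\{\phi>\lambda\}}\phi\Big)d\lambda
\le\lambda_0^a|I|+\frac{2(a-1)}aD^a\int_I\phi^a .
\]
For $a$ close to $1$ the last coefficient is at most $\frac12$, so that
$\int_I\phi^a\le2\lambda_0^a|I|$. Removing the truncation gives
$M(w^a)\le2(\overline Mv)^a\le2(Dv)^a$.
\end{proof}

\section{Stochastic integration against a weight}

The following inequality takes the place of vector-valued stochastic
integration theory. The weight may depend on the entire future.

\begin{lemma}\label{lem:ito}
Let $1<a<\infty$, let $w\ge0$ be a bounded random variable, and put
$w_s=(\E_sw^a)^{1/a}$. For all $g\in L^2_\F(\R_+\times\Om;H)$,
\[
\E\Big[w\Big|\int_0^\infty g\,dW_H\Big|^2\Big]
\le\frac{a+1}{a-1}\int_0^\infty\E\big[\|g(s)\|^2w_s\big]\,ds .
\]
\end{lemma}

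\begin{proof}
Put $b=2a/(a-1)$, so that $\frac1a+\frac2b=1$ and $b-1=\frac{a+1}{a-1}$. For a
standard Brownian motion $\beta$ we have the classical inequality
\begin{equation}\label{eq:gauss}
(\E|x+\beta_\tau|^b)^{2/b}\le x^2+(b-1)\tau,\qquad x\in\R,\ \tau\ge0.
\end{equation}
Indeed, $h(\tau)=\E|x+\beta_\tau|^b$ satisfies
$h'=\frac12b(b-1)\E|x+\beta_\tau|^{b-2}\le\frac12b(b-1)h^{1-2/b}$, that is,
$(h^{2/b})'\le b-1$.

Since $w$ is bounded, both sides of the asserted inequality are continuous in
$g$. We may therefore assume that $g=\sum_{j<J}\one_{(s_j,s_{j+1}]}g_j$, with
$g_j$ simple and $\F_{s_j}$-measurable. Put $I_j=\int_0^{s_j}g\,dW_H$. Given
$\F_{s_j}$, the variable $I_{j+1}$ is Gaussian with mean $I_j$ and variance
$\tau_j=\|g_j\|^2(s_{j+1}-s_j)$. Since $w_s^a$ is a martingale, the conditional
H\"older inequality and \eqref{eq:gauss} give
\[
\E_{s_j}\big[I_{j+1}^2w_{s_{j+1}}\big]
\le\big(\E_{s_j}|I_{j+1}|^b\big)^{2/b}w_{s_j}
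\le I_j^2w_{s_j}+(b-1)\tau_jw_{s_j}.
\]
Take expectations and sum. As $\E_{s_J}w\le w_{s_J}$, this yields
\[
\E[I_J^2w]\le(b-1)\sum_{j<J}\E[\tau_jw_{s_j}].
\]
The bounded martingale $w_s^a$ has orthogonal increments, so it is
$L^2$-continuous outside a countable set. Hence the last sum converges to the
required integral as the mesh of the partition tends to zero.
\end{proof}

\section{$R$-boundedness of stochastic convolution operators}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 7.2]{NVW15}}]\label{thm:main}
Let $X$ be a Banach lattice with type $2$ such that $(X^2)^*$ has the
Hardy--Littlewood property, let $H$ be a Hilbert space, and let $2<p<\infty$.
Then $\{S_k^H:k^2\in\Kt\}$ is $R$-bounded from
$L^p_\F(\R_+\times\Om;\g(H,X))$ to $L^p(\R_+\times\Om;X)$.
\end{theorem}

\begin{proof}
Put $F=(X^2)^*$ and $u=(p/2)'$. With $q$ and $B$ as above, let
$a=\min\{a_B,(q/2)'\}$, and note that $1<a<u$. As explained in Subsection
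\ref{sub:lat} and Section \ref{sec:max}, we may assume that $X=\R^m$.

Take finitely many kernels with $k_n^2\in\Kt$ and adapted finite rank step
processes $G_n$, and put $f=\sum_n|G_n|^2$. By Lemma \ref{lem:sq} and duality
it suffices to show that
\begin{equation}\label{eq:goal}
\sum_n\int\E\big\lb|S_{k_n}^HG_n(t)|^2,w(t)\big\rb\,dt
\le C\|f\|_{L^{p/2}(\R_+\times\Om;X^2)}\|w\|_{L^u(\R_+\times\Om;F)}
\end{equation}
for all $w\ge0$. By density we may assume that $w$ is a step function of $t$
whose values are bounded random vectors.

Put $w_s(t)=(\E_sw(t)^a)^{1/a}$. Lemma \ref{lem:ito}, applied for each $t$ and
in each coordinate, bounds the left-hand side of \eqref{eq:goal} by
\begin{equation}\label{eq:mid}
\frac{a+1}{a-1}\sum_n\int\E\Big\lb|G_n(s)|^2,\int k_n^2(t-s)w_s(t)\,dt\Big\rb\,ds .
\end{equation}
Let $v=(M(w^a))^{1/a}$, where $M$ acts on the time variable. By Jensen's
inequality and \eqref{eq:kernel}, for almost all $s$,
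\[
\int k_n^2(t-s)w_s(t)\,dt
\le\Big(\E_s\int k_n^2(t-s)w(t)^a\,dt\Big)^{1/a}
\le(\E_sv(s)^a)^{1/a}.
\]
The last expression does not depend on $n$. Since $F$ is $a$-convex and $a<u$,
the function $y\mapsto\|y^{1/a}\|_F^u$ is convex on $[0,\infty)^m$, and
therefore
\[
\E\|(\E_sv(s)^a)^{1/a}\|_F^u\le\E\|v(s)\|_F^u .
\]
By H\"older's inequality, \eqref{eq:mid} is at most
$\frac{a+1}{a-1}\|f\|\,\|v\|$, with the norms of \eqref{eq:goal}. Finally,
$\|v\|\le16B\|w\|$ by Lemma \ref{lem:self}, applied for each $\omega$.
\end{proof}

\begin{remark}\label{rem:UMD}
The lattices in the theorem are UMD spaces, by the method of \cite{RdF}. The
coordinates of the majorant $v$ in the proof of Lemma \ref{lem:self} are $A_1$
weights. The weighted $L^2$-inequality for the Hilbert transform \cite{CF} thus
shows that this operator is bounded on $L^p(\R;X)$, and Bourgain's theorem
\cite{Bou} applies. Together with \eqref{eq:dec} below, this completes the
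argument of \cite{NVW15} for Theorem \ref{thm:main}. None of these results was
used above.
\end{remark}

We turn to arbitrary sets of kernels. Put $N_kG(t)=k(t-\cdot)G(\cdot)$. A family
of operators on a Banach lattice is \emph{$\ell^1$-bounded} if
$\|\sum_n|T_nf_n|\|\le C\|\sum_n|f_n|\|$ for all finite choices of $T_n$ and
$f_n$. We shall refer to the one-sided estimate
\begin{equation}\label{eq:dec}
\E\Big\|\int_0^\infty\Phi\,dW_H\Big\|^p\le C_{p,X}\,\E\|\Phi\|_{\g(L^2(\R_+;H),X)}^p
\end{equation}
for adapted finite rank step processes $\Phi$. It holds in every UMD space
\cite{NVW07}.

\begin{theorem}[{cf.\ \cite[Theorem 7.1]{NVW15}}]\label{thm:equiv}
Let $X$ be a Banach space with type $2$, let $H\ne\{0\}$, $2\le p<\infty$ and
$\K\subseteq L^2(\R_+)$. With $k$ ranging over $\K$, consider the assertions:
\begin{enumerate}[\rm(1)]
\item $\{S_k\}$ is $R$-bounded from $L^p(\R_+;X)$ to $L^p(\R_+\times\Om;X)$;
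\item $\{S_k^H\}$ is $R$-bounded from $L^p(\R_+;\g(H,X))$ to
$L^p(\R_+\times\Om;X)$;
\item $\{N_k\}$ is $R$-bounded from $L^p(\R_+;X)$ to
$L^p(\R_+;\g(L^2(\R_+),X))$;
\item $\{S_k\}$ is $R$-bounded from $L^p_\F(\R_+\times\Om;X)$ to
$L^p(\R_+\times\Om;X)$;
\item $\{S_k^H\}$ is $R$-bounded from $L^p_\F(\R_+\times\Om;\g(H,X))$ to
$L^p(\R_+\times\Om;X)$;
\item $\{f\mapsto k^2*f\}$ is $\ell^1$-bounded on $L^{p/2}(\R_+;X^2)$.
\end{enumerate}
Then {\rm(1)--(3)} are equivalent. If $X$ is a Banach lattice, they are
equivalent to {\rm(6)}. If $X$ satisfies \eqref{eq:dec}, or if $X$ has
martingale type $2$ and $p=2$, they are equivalent to {\rm(4)} and {\rm(5)}. In
each case the $R$-bounds and the square root of the $\ell^1$-bound are
comparable, with constants depending only on $p$ and $X$.
\end{theorem}

\begin{proof}
The implications (5)$\Rightarrow$(4)$\Rightarrow$(1) and (2)$\Rightarrow$(1)
follow by restriction. For deterministic $\Phi$ the two sides of \eqref{eq:dec}
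are comparable in every Banach space, by the equivalence of Gaussian moments.
This gives (1)$\Leftrightarrow$(3).

(1)$\Rightarrow$(2): We imitate several Brownian motions by rapidly modulating
a single one. Let $G_n=\sum_ih_i\otimes G_{ni}$, with finitely many orthonormal
$h_i$ and step functions $G_{ni}$. Let $\rho_i$ be the $1$-periodic Rademacher
functions and put $G_n^l(s)=\sum_i\rho_i(ls)G_{ni}(s)$. As $l\to\infty$, we have
$\rho_i(l\cdot)\rho_j(l\cdot)\to\delta_{ij}$ weak$^*$ in $L^\infty$. For fixed
$t$ and signs $r_n$, the covariance of the finite-dimensional Gaussian vector
$\sum_nr_nS_{k_n}G_n^l(t)$ therefore converges to that of
$\sum_nr_nS_{k_n}^HG_n(t)$, and so does its $p$-th moment. On the other hand,
$\int\|\sum_nr_nG_n^l(s)\|^p\,ds$ converges to
\[
\int\!\int_0^1\Big\|\sum_{n,i}r_n\rho_i(\theta)G_{ni}(s)\Big\|^p d\theta\,ds
\lesssim_p\int\Big\|\sum_nr_nG_n(s)\Big\|_{\g(H,X)}^pds,
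\]
where we dominated a Rademacher sum by a Gaussian sum. Apply (1) to the $G_n^l$
and use Fatou's lemma.

(2)$\Leftrightarrow$(6): This is the computation of \cite{NVW15}. Put
$f_n=|G_n|^2$. By Lemma \ref{lem:sq}, applied with $L^2(\R_+;H)$ and with $H$,
(2) amounts to
\[
\Big\|\sum_nk_n^2*f_n\Big\|_{L^{p/2}(\R_+;X^2)}
\le C^2\Big\|\sum_nf_n\Big\|_{L^{p/2}(\R_+;X^2)} .
\]
Every positive step function occurs as an $f_n$, and $|k^2*f|\le k^2*|f|$. Hence
this inequality is equivalent to (6).

(2)$\Rightarrow$(5): For fixed $t$ and signs, let
$\Phi=\sum_nr_nk_n(t-\cdot)G_n$. If \eqref{eq:dec} holds, apply it to $\Phi$.
No stochastic integral remains, and (2) can be applied to the functions
$G_n(\cdot,\omega)$ for each $\omega$.

Now let $p=2$. Test (2) with $\varepsilon^{-1/2}\one_{(0,\varepsilon]}U_n$,
restrict the resulting operators on $L^2(\R_+;H)$ to
$\one_{(0,\varepsilon]}\otimes H$, and let $\varepsilon\downarrow0$. This gives
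\[
\int\E_r\Big\|\sum_nr_nk_n(t)U_n\Big\|_{\g(H,X)}^2dt
\le C^2\,\E_r\Big\|\sum_nr_nU_n\Big\|_{\g(H,X)}^2 .
\]
Martingale type $2$ implies
$\E\|\int\Phi\,dW_H\|^2\lesssim_X\E\int\|\Phi(s)\|_{\g(H,X)}^2\,ds$. Integrate
over $t$, average over the signs, and take $U_n=G_n(s,\omega)$.
\end{proof}

\section{A counterexample}\label{sec:counter}

Nothing above depends on this section. We show that the hypothesis
\eqref{eq:dec} in Theorem \ref{thm:equiv} cannot be replaced by martingale type
$2$, contrary to \cite[Theorem 7.1]{NVW15}.

\begin{theorem}\label{thm:counter}
For every $2<p<\infty$ there exist a Banach space $X$ with martingale type $2$
and a set $\K\subseteq L^2(\R_+)$ for which assertion {\rm(1)} of Theorem
\ref{thm:equiv} holds and assertion {\rm(4)} fails.
\end{theorem}

Like the examples of non-UMD lattices in \cite{Bou,Qiu}, the construction uses
iterated sums. For a function $x$ on a finite rooted forest and
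$a,b\in[1,\infty]$, define recursively
\[
\|x\|_{a,b}=\Big(\sum_{o\text{ root}}\big(|x_o|^a+\|x^o\|_{a,b}^a\big)^{b/a}\Big)^{1/b},
\]
where $x^o$ is the restriction of $x$ to the proper descendants of $o$. Denote
this lattice by $Y_{a,b}$. Its norm lies between the $\ell^a$-norm and the
$\ell^b$-norm; it equals the first on chains and the second on antichains. As
an iterated sum, $Y_{a,b}$ has dual $Y_{a',b'}$ and is $\min\{a,b\}$-convex and
$\max\{a,b\}$-concave with constants $1$.

\begin{lemma}\label{lem:forest}
Partition the forest into groups of siblings, the roots counting as siblings.
Let $x''$ arise from $x$ by replacing an entry of largest modulus in each group
by $0$. If $b<\infty$, then
$\#\{|x''|>\lambda\}\le\lambda^{-b}\|x\|_{a,b}^b$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
In the induced order, $\{|x|>\lambda\}$ is a forest in which siblings remain
siblings. If it is non-empty and its classes of siblings have sizes $n_i$, it
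has $1+\sum_i(n_i-1)$ leaves. This number exceeds $\#\{|x''|>\lambda\}$, and
the leaves form an antichain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $R_{\rm det}$ and $R_{\rm ad}$ for the $R$-bounds in (1) and (4). Fix
$q\in(2,4]$ and integers $d,L\ge2$, and put
\[
\alpha=\tfrac12-\tfrac1q,\qquad A=L^{\alpha/2},\qquad m=d2^d,
\qquad[d]=\{1,\dots,d\}.
\]
Let $V$ be the set of words of length $0,\dots,L-1$ in the alphabet
$\Sigma=[d]\times\{-1,1\}^d$, which has $m$ letters. We use two forests. The
first is $V\times[d]$, where the children of $(v,i)$ are all pairs of the form
$(v(i,\sigma),j)$. The second consists of the words $v\beta$ with $v\in V$ and
$\beta\in\Sigma$, ordered by extension. In both, the groups of siblings are
obtained by fixing $v$. Let $E$ be $\R^{V\times[d]}$ with the norm
\[
\|x\|_E^2=A^{-2}\|x\|_2^2+\|x\|_{q,2}^2+\|Tx\|_{2,q}^2,
\qquad(Tx)_{v(i,\sigma)}=\sum_{j\ne i}\sigma_jx_{v,j}.
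\]
Then $E$ is a subspace of a lattice which is $2$-convex and $q$-concave with
constants $1$. As $q\le4$, Lemma \ref{lem:sq} applies there with constants
depending only on $p$.

Given kernels with $k_n^2\in\Kt$ and deterministic step functions $G=(G_n)$,
put $|G|=(\sum_n|G_n|^2)^{1/2}$ and $QG=(\sum_nk_n^2*|G_n|^2)^{1/2}$. The spaces
$\ell^s$, $1<s\le\infty$, have the Hardy--Littlewood property \cite{FS}, so
Theorem \ref{thm:main} and Lemma \ref{lem:sq} give
\begin{equation}\label{eq:Q}
\|QG\|_{L^p(\ell^\rho)}\le C_{p,\rho}\big\||G|\big\|_{L^p(\ell^\rho)},
\qquad2\le\rho<\infty.
\end{equation}

\smallskip
\emph{Step 1: For large $L$, the kernels with $k^2\in\Kt$ satisfy
$R_{\rm det}\le C_pA$ on $E$.}
Assume that $\||G|\|_{L^p(\ell^2)}\le A$ and $\||G|\|_{L^p(Y_{q,2})}\le1$. By
Lemma \ref{lem:sq} it suffices to bound $\|QG\|_{L^p(\ell^2)}$ and
$\|Q(TG)\|_{L^p(Y_{2,q})}$ by $C_pA$. The first bound is \eqref{eq:Q}. For the
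second, write $G_n=G_n'+G_n''$. Here $G_n'(s)$ retains one coordinate in each
group, the same for all $n$, at which $|G|(s)$ is largest.

Define $\rho\in(2,q)$ by $\frac12-\frac1\rho=\frac\alpha4$. Lemma
\ref{lem:forest} bounds $|G''|$ in weak $\ell^2$, so
$\||G''|\|_\rho\le C_\rho\||G|\|_{q,2}$. The second forest is a union of $L$
antichains, whence $\|y\|_{2,q}\le L^{\alpha/4}\|y\|_\rho$. Since
$Q(TG'')_{v\beta}\le\sum_j(QG'')_{v,j}$, we obtain from \eqref{eq:Q} that
\[
\|Q(TG'')\|_{L^p(Y_{2,q})}\le C_{p,q,d}A^{1/2}.
\]

As $G_n'(s)$ has at most one non-zero entry in each group,
$Q(TG')_{v\beta}^2\le z_v:=\sum_j(QG)_{v,j}^2$. Let $b=(q/2)'$ and let $y\ge0$
satisfy $\|y\|_{\infty,b}\le1$. In each group the largest entry of $y$ is at
most $1$, and the entries not exceeding $1/m$ add up to at most $1$. By Lemma
\ref{lem:forest}, at most $m^b$ further entries exist in the whole forest.
Thus, by duality,
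\[
\|Q(TG')\|_{2,q}^2\le\sup_y\sum_{v,\beta}z_vy_{v\beta}
\le2\sum_vz_v+m^b\max_vz_v\le2\|QG\|_2^2+dm^b\|QG\|_q^2 .
\]
Using \eqref{eq:Q} and $\|\cdot\|_q\le\|\cdot\|_{q,2}$, we get
$\|Q(TG')\|_{L^p(Y_{2,q})}\le C_pA+C_{p,q,d}$. The claim follows once $L$ is
large in terms of $p$, $q$ and $d$.

\smallskip
\emph{Step 2: Any $N$ kernels with $k^2\in\Kt$ satisfy
$R_{\rm det}\le C_pN^\alpha$ on $E$.}
We work in the ambient lattice, where terms of $QG$ with the same kernel can be
merged. So we may assume that there are $N$ terms. Convexity and concavity give
\[
\|QG\|^2\le\sum_nk_n^2*\|G_n\|^2,\qquad
\Big(\sum_n\|G_n\|^2\Big)^{1/2}\le N^\alpha\big\||G|\big\| ,
\]
and it remains to apply the scalar case of \eqref{eq:Q}.

\smallskip
\emph{Step 3: For large $L$, there are $L$ kernels with $k^2\in\Kt$ and
$R_{\rm ad}\ge c\sqrt d\,A$ on $E$, where $c>0$ is absolute.}
For $0\le j<L$ let $\lambda_j=(2d)^{-j}$ and
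$k_j=(2\lambda_j)^{-1/2}\one_{(0,\lambda_j)}$. Each $2d$-adic interval
$I\subseteq(0,1]$ of length $\lambda_j$ splits into consecutive equal parts
$I_1,\dots,I_{2d}$. Let $\sigma(I)$ be the vector of signs of the Brownian
increments $W(I_1),\dots,W(I_d)$, and fix any $\sigma^0\in\{-1,1\}^d$. Starting
with the empty word for $(0,1]$, define
\[
v(I_i)=v(I)(i,\sigma^0)\quad(i\le d),\qquad
v(I_i)=v(I)(1,\sigma(I))\quad(i>d).
\]
Each word $v(I)$ is known at the left endpoint of $I$. For $|I|=\lambda_j$, let
$G_j$ equal the unit vector $e_{v(I),i}$ on $I_i$ for $i\le d$, and let $G_j=0$
elsewhere. These processes are adapted.

For $s\in(0,1]$, the vector $x=\sum_jr_jG_j(s)$ has at most $L$ non-zero
entries. They equal $\pm1$ and lie on a chain. The non-zero entries of $Tx$
also equal $\pm1$. They lie at children of the words $v(I)$, $I\ni s$, but not
at these words themselves, and hence on an antichain. For large $L$ we get
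\[
\|x\|_E^2\le L^{1-\alpha}+2(mL)^{1-2\alpha}\le2L/A^2 .
\]

If $t$ lies in the right half of $I$ and $|I|=\lambda_j$, then
\[
S_{k_j}G_j(t)=(2\lambda_j)^{-1/2}\sum_{i\le d}W(I_i)e_{v(I),i}.
\]
The entry of $TS_{k_j}G_j(t)$ at the word $v(I)(1,\sigma(I))$ is therefore
$(2\lambda_j)^{-1/2}\sum_{i=2}^d|W(I_i)|$, which has mean
$(d-1)/\sqrt{2\pi d}$. For fixed $t$ these words form a chain, and different
$j$ contribute to words of different lengths. Consequently, for all signs,
\[
\int_0^1\E\Big\|\sum_jr_jS_{k_j}G_j(t)\Big\|_E^2dt
\ge\frac L2\cdot\frac{(d-1)^2}{2\pi d}.
\]
Since $p>2$, the claim follows.

\smallskip
\emph{Step 4: Conclusion.}
For $\nu\ge1$ take $\alpha_\nu=2^{-\nu-1}$ and $d_\nu=16^\nu$. Choose $L_\nu$ so
large that Steps 1 and 3 apply and $A_\nu=L_\nu^{\alpha_\nu/2}$ is increasing.
Let $E_\nu$ be the resulting space and $\K_\nu$ the set of kernels from Step 3.
The $\ell^p$-sum $X$ of the $E_\nu$ is a subspace of a $2$-convex,
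$\max\{p,4\}$-concave lattice with constants $1$. Such a lattice is $2$-smooth
\cite[Theorem 1.f.1]{LT}, so $X$ has martingale type $2$ \cite{Pis}.

The set $\K_\nu$ satisfies $R_{\rm det}\le C_pA_\nu$ on every $E_\mu$. This
follows from Step 1 if $\mu\le\nu$, and from Step 2 if $\mu>\nu$, because then
$L_\nu^{\alpha_\mu}\le A_\nu$. By Fubini's theorem the same bound holds on $X$.
Put $\K=\bigcup_\nu2^{-\nu}A_\nu^{-1}\K_\nu$. The $R$-bound of a union is at
most the sum of the $R$-bounds, so $\K$ satisfies $R_{\rm det}\le C_p$. By Step
3, it satisfies $R_{\rm ad}\ge c2^\nu$ for every $\nu$.
\end{proof}

\end{document}
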